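# A short proof of the communication cost of adaptation in distributed nonparametric estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Wei determined the minimax rate for estimating a Gaussian sequence in a Besov ball from $m$ machines under a bit budget. They also showed that adapting to unknown smoothness costs order $m^3$ additional bits. We give a short, self-contained proof of both results, including all upper and lower bounds. The adaptation lower bound follows from a capped Fisher information inequality and Cauchy–Schwarz. In the upper bounds, the machines simply round their data.

## 1. Setting and results

We index resolution levels by their size $n\in\mathcal D=\{1,2,4,\dots\}$, so that $\theta=(\theta_n)_{n\in\mathcal D}$ with $\theta_n\in\mathbb R^n$. All sums over $n$ run over $\mathcal D$, and $\|\cdot\|$ is the Euclidean norm. Machine $i\in\{1,\dots,m\}$ observes
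$$X_{i,n}=\theta_n+\sigma z_{i,n}\qquad(n\in\mathcal D),$$
where the $z_{i,n}$ are independent standard Gaussian vectors and $\sigma$ is known. This is the white noise model written in a wavelet basis.

In a *protocol*, machine $i$ sends a nonempty binary string $Z_i$ of length $L_i$, computed from its own data and private randomness. Some machines, but not all, may be switched off in advance; these have $L_i=0$. The total cost is $L=\sum_iL_i$. The estimator $\hat\theta$ is a function of $Z=(Z_i)_i$. By convexity, randomizing the estimator would not help.

For $\alpha>0$, $0<p,q\le\infty$ and $M\ge\sigma$, the Besov ball is
$$\Theta=\mathcal B^\alpha_{p,q}(M)=\Big\{\theta:\ \big\|\big(n^{\alpha+1/2-1/p}\|\theta_n\|_p\big)_{n\in\mathcal D}\big\|_q\le M\Big\}.$$
The condition $M\ge\sigma$ is also a standing assumption of Cai and Wei [CW]. Put
$$N=N(\Theta)=(mM^2/\sigma^2)^{1/(2\alpha+1)}.$$
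Then
$$\frac{\sigma^2N}{m}=M^{\frac2{2\alpha+1}}\Big(\frac{\sigma^2}m\Big)^{\frac{2\alpha}{2\alpha+1}},\qquad mN=\Big(\frac M\sigma\Big)^{\frac2{2\alpha+1}}m^{\frac{2\alpha+2}{2\alpha+1}}.$$
The first quantity is the minimax rate without communication constraints.

**Theorem 1 (cost of adaptation).**

**(a)** There is a deterministic protocol, depending only on $m$ and $\sigma$, such that for every ball $\Theta$ with $p\ge2$ and every $\theta\in\Theta$,
$$\mathbb E_\theta\|\hat\theta-\theta\|^2\le C_\alpha\frac{\sigma^2N}m,\qquad \mathbb E_\theta L\le C_\alpha(m^3+mN).$$

**(b)** Suppose a protocol has risk at most $K\sigma^2N/m$ throughout a ball $\Theta$. Then
$$\sup_{\theta\in\Theta}\mathbb E_\theta L\ge c_{\alpha,K}\,mN.$$
If also $N\le K'm^2$, then already at the zero signal
$$\mathbb E_0L\ge c_{\alpha,K,K'}\,mN.$$

**(c)** Fix a function $\tilde C:(0,\infty)\to(0,\infty)$. Call a protocol *adaptive* if its risk is at most $\tilde C(\alpha)\sigma^2N/m$ on every ball with $p\ge2$ and $q>1$. For such a ball, let $Q(\Theta)$ be the infimum of $\sup_\Theta\mathbb E_\theta L$ over adaptive protocols. Then $Q(\Theta)\ge c_{\alpha,\tilde C}(m^3+mN)$. If $\tilde C(\alpha)\ge C_\alpha$ for all $\alpha$, then
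$$Q(\Theta)\asymp m^3+(M/\sigma)^{\frac2{2\alpha+1}}m^{\frac{2\alpha+2}{2\alpha+1}}.$$

**Theorem 2 (minimax rate).** For $B\ge1$, let $\mathcal R(B,\Theta)$ be the minimax risk over protocols with $\sup_\Theta\mathbb E_\theta L\le B$. Put
$$D=\min\big\{B,\ (BM^2/\sigma^2)^{1/(2\alpha+2)},\ N\big\}.$$
If $p\ge2$, then, with constants depending only on $\alpha$,
$$\mathcal R(B,\Theta)\asymp M^2D^{-2\alpha}=
\begin{cases}
M^2B^{-2\alpha},& B<(M/\sigma)^{\frac2{2\alpha+1}},\\
M^{\frac2{\alpha+1}}(\sigma^2/B)^{\frac\alpha{\alpha+1}},&(M/\sigma)^{\frac2{2\alpha+1}}\le B<mN,\\
\sigma^2N/m,& B\ge mN.
\end{cases}$$
The lower bound holds for all $p>0$.

In the numbering of the arXiv version of [CW], parts (a), (b) and (c) correspond to Theorem 3, Theorem 4, and Theorem 5 with equation (11). Theorem 2 corresponds to their Theorems 1 and 2. We attain the upper bounds with different protocols, which are deterministic and prefix-free.

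Their Theorem 4 concerns a protocol that is rate-optimal on two balls $\Theta_1,\Theta_2$ with $M_1\le C\sigma m^{2\alpha_1+1/2}$. This condition says that $N_1\le C^{2/(2\alpha_1+1)}m^2$. Since $0\in\Theta_2$, part (b) gives their conclusion $\sup_{\Theta_2}\mathbb E_\theta L\ge c(mN_1+mN_2)$.

The dependence of $C_\alpha$ on $\alpha$ is unavoidable. Take $m=\sigma=1$ and $M=2^\alpha$, so that $N\le2$. A uniform constant in (a) would give bounded risk and bounded expected length for all $\theta_1\in\mathbb R$. That is impossible, because the estimator would lie in a fixed finite set with probability at least $1/2$.

## 2. Previous work and what is new

Zhu and Lafferty [ZL] and Szabó and van Zanten [SZ1] obtained distributed minimax rates up to logarithmic factors. Szabó and van Zanten [SZ2] determined, again up to logarithms, when adaptation is possible without extra communication. Their lower bound compares a mixture of signals with the zero signal, and it assumes an a priori bound on message lengths.

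The sharp Theorems 1 and 2 are due to Cai and Wei [CW], and we know of no other proof of them. Our contribution is the proof, which has three simplifications.

1. **A cap inside the expectation.** We show that the trace of the Fisher information that $Z_i$ carries about an $n$-dimensional level is at most $5\sigma^{-2}\,\mathbb E\min(L_i,n)$. The known bounds of Barnes, Han and Özgür [BHO] and Barnes and Özgür [BO] give order $\sigma^{-2}\min(\mathbb EL_i,n)$. The difference matters because a bounded variable can be transferred from a mixture to the zero signal by Cauchy–Schwarz. This replaces the likelihood-ratio truncation in [CW], the information estimate on the exceptional set, the conditional strong data processing inequality, and Fano's inequality.

2. **Plain rounding.** The protocols of [CW] divide the machines into three groups (crude localization, finer localization and refinement) and decode residues in stages. We show that every active machine can afford to send its rounded observations in full.

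3. **A union bound for selection bias.** A machine decides from its data whether to send a level, so the transmitted data are no longer Gaussian. This is handled in [CW] by a robustness analysis of the decoder. We use only that there are at most $2^m\le2^n$ possible sets of senders.

The other ingredients are borrowed. From [CW] we keep the variable-length integer code, the local energy test above level size $m^2$, thresholding at the center, and the idea of inverting the mean of a quantized Gaussian. The use of van Trees' inequality [GL] with a cosine prior follows [BHO]. The first step of Lemma 3 is the familiar "level-1 inequality" argument. The second-moment computation in Lemma 4 is Ingster's method (see [IS]), also used in [SZ2]. Block thresholding is classical; see [C].

Beyond elementary probability, the only result used without proof is Hoeffding's lemma: a centered variable $w$ with values in an interval of length $1$ satisfies $\mathbb Ee^{\lambda w}\le e^{\lambda^2/8}$.

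## 3. Conventions

By scaling, take $\sigma=1$. The symbols $\lesssim$ and $\gtrsim$ hide constants depending only on $\alpha$. A random vector $V$ is *$v$-subgaussian* if $\mathbb Ee^{\langle u,V\rangle}\le e^{v\|u\|^2/2}$ for all $u$.

For real $x>0$, put
$$\delta_x=Mx^{-\alpha-1/2},\qquad\text{so that}\qquad m\delta_x^2=(N/x)^{2\alpha+1}.\tag{1}$$
Since $M\ge1$, we have $1\le m\le N^{2\alpha+1}$.

We need two facts about $\Theta$. First, for all $p,q$ and every $n\in\mathcal D$, it contains the cube
$$\mathcal C_n=\{\theta:\ \theta_n\in[-\delta_n,\delta_n]^n,\ \text{all other levels zero}\}.$$
Second, if $p\ge2$ and $\theta\in\Theta$, Hölder's inequality gives
$$\|\theta_n\|^2\le n\delta_n^2,\qquad\text{and hence}\qquad\sum_{n>x}\|\theta_n\|^2\lesssim x\delta_x^2=M^2x^{-2\alpha}.\tag{2}$$

## 4. Lower bounds

**Lemma 3.** Let $V\in\mathbb R^n$ be $1$-subgaussian. On the same probability space, let $Z$ be a tuple of a fixed positive number of nonempty binary strings, with total length $|Z|$. Put $U=\|\mathbb E[V\mid Z]\|^2$. Then
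$$\mathbb EU\le3\,\mathbb E|Z|.$$
If $V$ is standard Gaussian, then also
$$\mathbb EU\le5\,\mathbb E\min(|Z|,n).$$

*Proof.* Fix a value $\zeta$ of positive probability and let $u=\mathbb E[V\mid Z=\zeta]$. By Jensen's inequality,
$$\mathbb P(Z=\zeta)\,e^{\|u\|^2}\le\mathbb E\big[e^{\langle u,V\rangle};Z=\zeta\big]\le e^{\|u\|^2/2}.$$
So $\mathbb P(Z=\zeta)e^{\|u\|^2/2}\le1$. Multiply by $e^{-3|\zeta|/2}\le4^{-|\zeta|}$ and sum over $\zeta$. Since $\sum_{b\ge1}2^b4^{-b}=1$, we obtain
$$\mathbb Ee^{(U-3|Z|)/2}\le1.\tag{3}$$
Jensen's inequality now gives the first claim.

For the second claim, split according to length. From (3) and $x\le e^{x/2}$,
$$\mathbb E[U;|Z|\le n]\le3\,\mathbb E[|Z|;|Z|\le n]+1.$$
For long messages, use $U\le\mathbb E[\|V\|^2\mid Z]$ and $\|V\|^2\le3n+(\|V\|^2-n)^2/(2n)$. Since $\|V\|^2$ has mean $n$ and variance $2n$,
$$\mathbb E[U;|Z|>n]\le3n\,\mathbb P(|Z|>n)+1.$$
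Add the two bounds and use $\min(|Z|,n)\ge1$. ∎

**Lemma 4.** Fix a protocol and $n\in\mathcal D$, and write $\delta=\delta_n$. Draw $\theta\in\mathcal C_n$ by giving $t=\theta_n$ the density
$$w(t)=\prod_{k=1}^n\delta^{-1}\cos^2\frac{\pi t_k}{2\delta}\quad\text{on }[-\delta,\delta]^n.$$
Under this prior, let $R=\mathbb E\|\hat\theta-\theta\|^2$ and $T=\sum_i\mathbb E\min(L_i,n)$. Then
$$n^2\le R\,(5T+10n/\delta^2),\tag{4}$$
$$T^2\le mn\,e^{n\delta^4/2}\,\mathbb E_0L.\tag{5}$$

*Proof.* Differentiating the Gaussian density gives $\nabla_t\mathbb P_t(Z_i=\zeta)=\mathbb E_t[z_{i,n};Z_i=\zeta]$. The joint density $P(t,\zeta)=w(t)\prod_i\mathbb P_t(Z_i=\zeta_i)$ of $(t,Z)$ therefore has score
$$G=\nabla_t\log P(t,Z)=\nabla\log w(t)+\sum_i\mathbb E_t[z_{i,n}\mid Z_i].$$
Given $t$, the terms of the sum are independent and centered, and switched-off machines contribute zero. Direct integration gives $\mathbb E\|\nabla\log w\|^2=\pi^2n/\delta^2$. Applying Lemma 3 to each active machine at each $t$, we get
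$$\mathbb E\|G\|^2\le5T+10n/\delta^2.$$

We may assume $R<\infty$. Since $w$ vanishes on the boundary of the cube, integration by parts gives
$$\mathbb E\langle\hat\theta_n-t,G\rangle=\sum_\zeta\int\langle\hat\theta_n(\zeta)-t,\nabla_tP(t,\zeta)\rangle\,dt=n.$$
Cauchy–Schwarz yields (4).

Under the prior, the data of one machine have likelihood ratio $\Lambda(X_{i,n})$ with respect to $\mathbb P_0$, where $\Lambda(y)=\int e^{\langle t,y\rangle-\|t\|^2/2}w(t)\,dt$. Let $t'$ be an independent copy of $t$. By symmetry of the prior,
$$\mathbb E_0\Lambda^2=\mathbb Ee^{\langle t,t'\rangle}=\prod_k\mathbb E\cosh(t_kt_k')\le e^{n\delta^4/2}.$$
Now $T=\sum_i\mathbb E_0[\Lambda(X_{i,n})\min(L_i,n)]$ and $\min(L_i,n)^2\le nL_i$. Cauchy–Schwarz yields (5). ∎

**Proof of Theorem 1(b).** We may assume $K\ge1$. Put $a=(20K)^{1/(2\alpha)}$. If $N<a$, then $mN\le a^{2\alpha+2}$, and both claims follow from $L\ge1$.

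Otherwise choose $n\in\mathcal D$ with $a\le N/n<2a$ and apply Lemma 4. By (1) and $R\le KN/m$,
$$10nR/\delta^2\le10Kn^2(n/N)^{2\alpha}\le n^2/2.$$
So (4) gives
$$T\ge\frac{n^2}{10R}\ge\frac{mN}{40Ka^2}.$$
Since $T\le\sup_\Theta\mathbb E_\theta L$, the first claim follows.

If $N\le K'm^2$, then (1) gives $n\delta^4\le K'(2a)^{4\alpha+2}$. By (5) and $n\le N$,
$$\mathbb E_0L\ge e^{-n\delta^4/2}\,\frac{T^2}{mN}\ge c_{\alpha,K,K'}\,mN.\qquad∎$$

**Proof of Theorem 1(c).** An adaptive protocol is rate-optimal on $\mathcal B^1_{2,2}(m^{5/2})$, and this ball has $N=m^2$. The second claim of (b) gives $\mathbb E_0L\ge cm^3$. The first claim, applied to $\Theta$, gives $\sup_\Theta\mathbb E_\theta L\ge cmN(\Theta)$. Since $0\in\Theta$, the lower bound follows. The upper bound is part (a), proved in Section 5. ∎

**Proof of the lower bound in Theorem 2.** Since $D\ge1$, we can choose $n\in\mathcal D$ with $6D\le n<12D$. Write $\delta=\delta_n$. As $n\delta^2\gtrsim M^2D^{-2\alpha}$, it suffices to find a prior on $\mathcal C_n$ with average risk at least $n\delta^2/15$.

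If $D=B$, take $\theta_n=\delta V$ with $V$ uniform on $\{-1,1\}^n$. This $V$ is $1$-subgaussian. By the first claim of Lemma 3, applied to the tuple of all messages, the average risk is at least
$$\delta^2\,\mathbb E\|V-\mathbb E[V\mid Z]\|^2=\delta^2(n-\mathbb EU)\ge\delta^2(n-3B)\ge n\delta^2/2.$$

Otherwise either $B=D^{2\alpha+2}/M^2$ or $m=D^{2\alpha+1}/M^2$. In both cases, the quantity $T$ of Lemma 4 satisfies
$$T\le\min(B,mn)\le n^{2\alpha+2}/M^2=n/\delta^2.$$
Then (4) gives $R\ge n\delta^2/15$. ∎

## 5. Upper bounds

Throughout this section, $p\ge2$ and $\theta\in\Theta$.

### 5.1 Rounding

Let $r(y)=\lfloor y+1/2\rfloor$, and let $f(t)=\mathbb E\,r(t+z)$ for a standard normal $z$. We apply $r$, $f$ and $f^{-1}$ to vectors coordinatewise.

**Lemma 5.** The function $f$ is an increasing bijection of $\mathbb R$ with $f(0)=0$ and
$$\tfrac12|t-t'|\le|f(t)-f(t')|\le\tfrac32|t-t'|.$$
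For every $t$, the variable $r(t+z)-f(t)$ is $\frac52$-subgaussian.

*Proof.* Symmetry gives $f(0)=0$. Let $\varphi$ be the standard normal density. Since $r$ jumps by one at each half-integer,
$$f(t)-f(t')=\int_{t'}^t\sum_{k\in\mathbb Z+1/2}\varphi(k-y)\,dy.$$
Each set $\{\varphi>u\}$ is an interval, so the number of points of a shifted integer lattice in it differs from its length by at most $1$. Integrating over $0<u<\varphi(0)$ shows that the sum differs from $\int\varphi=1$ by at most $\varphi(0)<1/2$.

Next, $r(t+z)-f(t)=z+w$, where $w$ is centered and lies in an interval of length $1$. Cauchy–Schwarz and Hoeffding's lemma give
$$\mathbb Ee^{\lambda(z+w)}\le(\mathbb Ee^{2\lambda z}\,\mathbb Ee^{2\lambda w})^{1/2}\le e^{5\lambda^2/4}.\qquad∎$$

To encode an integer $k$, let $b$ be the number of binary digits of $|k|+1$. Send a sign bit, then $b-1$ zeros, then those $b$ digits. This is Elias's prefix code [E] with a sign added, and its length is at most $2\log_2(|k|+1)+2$. For an integer vector $y$, let $\ell(y)$ be the total code length of its coordinates.

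**Lemma 6.** Let $x>0$, $h\ge\max(1,\delta_x)$ and $Y=r(X_{i,n}/h)$. Then
$$\big(\mathbb E\,\ell(Y)^2\big)^{1/2}\lesssim n+\sqrt{nx}.$$

*Proof.* Put $\gamma=1/(4\alpha+2)$. An integer $k$ has code length $\lesssim(1+k^2)^\gamma$, so concavity gives $\ell(Y)\lesssim n(1+\|Y\|^2/n)^\gamma$. By $|r(y)|\le2|y|$ and (2),
$$\mathbb E\|Y\|^2/n\le4(1+\delta_n^2)/h^2\le4+4(x/n)^{2\alpha+1}.$$
Since $2\gamma<1$, Jensen's inequality gives
$$(\mathbb E\ell(Y)^2)^{1/2}\lesssim n\big(5+4(x/n)^{2\alpha+1}\big)^\gamma\lesssim n+\sqrt{nx}.\qquad∎$$

### 5.2 Proof of the upper bound in Theorem 2

Fix $0<x\le N$, and put $h=\max(1,\delta_x)$ and $u=\lceil\delta_x^{-2}\rceil$. By (1), $u\le m$. Machines $1,\dots,u$ send $Y_{i,n}=r(X_{i,n}/h)$ for all $n\le x$, and the others are switched off. Levels $n>x$ are estimated by zero. For $n\le x$ there are two cases.

- If $\delta_x\ge1$, take $\hat\theta_n=hY_{1,n}$. The mean squared error per coordinate is at most $(1+h/2)^2\le3\delta_x^2$.
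- If $\delta_x<1$, take $\hat\theta_n=f^{-1}(u^{-1}\sum_{i\le u}Y_{i,n})$. By Lemma 5, the mean squared error per coordinate is at most $10/u\le10\delta_x^2$.

Fewer than $2x$ coordinates are sent. Together with (2), this shows that the risk is $\lesssim M^2x^{-2\alpha}$.

Summing Lemma 6 over $n\le x$ gives a constant $A=A_\alpha\ge1$ such that
$$\mathbb EL\le Axu\le A\big(x+x^{2\alpha+2}/M^2\big).$$
Take $x=D/(2A)$. Then $\mathbb EL\le B/2+B/2$, and the risk is $\lesssim M^2D^{-2\alpha}$. If $x<1$, there is no level to send, and we let one machine send a dummy bit, which $B\ge1$ permits. ∎

### 5.3 Proof of Theorem 1(a)

**The protocol.** Put $Y_{i,n}=r(X_{i,n})$ for all $i$ and $n$. Machine $i$ selects level $n$ if
$$n\le m^2\qquad\text{or}\qquad\|X_{i,n}\|^2\ge n+3n/m.$$
For each selected level it sends the codes of $n$ and $Y_{i,n}$. It ends its message with the code of $0$. Step 2 shows that almost surely only finitely many levels are selected. On the remaining null event the machine sends only the final $0$.

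Let $S_n$ be the set of machines that send level $n$. The center outputs
$$\hat\theta_n=f^{-1}\bigg(H_n\Big(\frac1m\sum_{i\in S_n}Y_{i,n}\Big)\bigg),$$
where
$$H_n(y)=\Big(1-\frac{\tau_n}{\|y\|}\Big)_+y,\qquad H_n(0)=0,\qquad\tau_n^2=\frac{20n}m.$$

**Step 1: the local test.** Let $s_n=\|\theta_n\|^2$, and let $\rho_n$ be the probability that a given machine selects level $n$. We claim that
$$\rho_n\le e^{-n/(8m^2)}\qquad\text{if }n>m^2\text{ and }s_n\le n/m,\tag{6}$$
$$(1-\rho_n)s_n\le18\min(s_n,n/m)\qquad\text{for all }n.\tag{7}$$

The variable $W=\|X_{i,n}\|^2-n$ has mean $s_n$ and variance $2n+4s_n$. For $0\le\lambda\le1/4$,
$$\mathbb Ee^{\lambda W}=e^{-\lambda n}(1-2\lambda)^{-n/2}e^{\lambda s_n/(1-2\lambda)}\le e^{2n\lambda^2+2\lambda s_n}.$$
Markov's inequality with $\lambda=1/(4m)$ gives (6).

Inequality (7) is trivial if $n\le m^2$ or $s_n<6n/m$. In the remaining case the threshold $3n/m$ is at most $s_n/2$, and Chebyshev's inequality gives
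$$(1-\rho_n)s_n\le8n/s_n+16\le18m\le18n/m.$$

**Step 2: communication.** Put $n_*=\max(N,m^2)$. For $n>n_*$, (1) and (2) give $s_n\le n/m$, so (6) applies. In particular $\sum_n\rho_n<\infty$, so almost surely finitely many levels are selected.

The header of level $n$ costs at most $4n$ bits. Apply Cauchy–Schwarz and Lemma 6 with $x=N$ and $h=1$, which is allowed because $\delta_N=m^{-1/2}$. This gives
$$\mathbb EL_i\lesssim1+\sum_n\sqrt{\rho_n}\,\big(n+\sqrt{nN}\big)\lesssim n_*+\sum_{n>m^2}n\,e^{-n/(16m^2)}\lesssim N+m^2.$$
The last step uses $e^{-y}\le y^{-2}$ for $y>0$ and the dyadic sum $\sum_{n>m^2}1/n\le2/m^2$. Summing over machines gives $\mathbb EL\lesssim mN+m^3$.

**Step 3: noise after selection.** Fix $n$ and put $\eta=f(\theta_n)$. For a *fixed* set $S$ of machines, let
$$\xi_S=\frac1m\sum_{i\in S}(Y_{i,n}-\eta).$$
By Lemma 5 and independence, $\xi_S$ is $v$-subgaussian with $v=5/(2m)$. If $g$ is an independent standard Gaussian vector in $\mathbb R^n$, then
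$$\mathbb Ee^{m\|\xi_S\|^2/10}=\mathbb Ee^{\langle g,\xi_S\rangle/\sqrt{2v}}\le\mathbb Ee^{\|g\|^2/4}=2^{n/2}.$$

The random set $S_n$ is almost surely the full set if $n\le m^2$. Otherwise it has at most $2^m\le2^n$ possible values. Summing over these values, we find that $\xi=\xi_{S_n}$ satisfies $\mathbb Ee^{m\|\xi\|^2/10}\le2^{3n/2}$. Since $y_+\le e^y$,
$$\mathbb E(\|\xi\|-\tau_n)_+^2\le\mathbb E(\|\xi\|^2-\tau_n^2)_+\le\frac{10}m\,\mathbb Ee^{m\|\xi\|^2/10-2n}\le\frac{10}m\,2^{-n}.\tag{8}$$

**Step 4: risk.** For all vectors $\mu$ and $\xi$,
$$\|H_n(\mu+\xi)-\mu\|\le2\min(\|\mu\|,\tau_n)+(\|\xi\|-\tau_n)_+.\tag{9}$$
The bound with $\tau_n$ holds because $H_n$ moves each point by at most $\tau_n$. The bound with $\|\mu\|$ holds because $\|H_n(\mu+\xi)\|\le\|\mu\|+(\|\xi\|-\tau_n)_+$.

Let $\beta=|S_n|/m$. The center applies $H_n$ to $\beta\eta+\xi$. By Lemma 5 and (9) with $\mu=\beta\eta$,
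$$\tfrac12\|\hat\theta_n-\theta_n\|\le(1-\beta)\|\eta\|+2\min(\|\eta\|,\tau_n)+(\|\xi\|-\tau_n)_+.$$
Here $\|\eta\|^2\le\frac94s_n$ and $\mathbb E(1-\beta)^2\le\mathbb E(1-\beta)=1-\rho_n$. Square, take expectations, apply (7) and (8), and sum over $n$. For an absolute constant $C$, this gives
$$\mathbb E\|\hat\theta-\theta\|^2\le C\Big(\frac1m+\sum_n\min\big(\|\theta_n\|^2,\tfrac nm\big)\Big).$$
Levels $n\le N$ contribute at most $2N/m$ to the sum. By (2), levels $n>N$ contribute $\lesssim N\delta_N^2=N/m$. Since $N\ge1$, the risk is $\lesssim N/m$. ∎
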